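\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\nil}{\mathrm{Nil}_3}
\newcommand{\psl}{\widetilde{\mathrm{PSL}}_2(\R)}
\newcommand{\rmd}{\mathrm{d}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The representation of critical CMC surfaces]{A short proof of the
representation theorem for surfaces of critical mean curvature in
$\E^3(\kappa,\tau)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Daniel, Fern\'andez and Mira proved that nowhere vertical surfaces of critical
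constant mean curvature in $\psl$, $\h^2\times\R$ and $\nil$ have a harmonic
Gauss map into the hyperbolic plane, and that every nowhere antiholomorphic
harmonic map on a simply connected Riemann surface arises in this way through
a Weierstrass-type formula. We give a short and self-contained proof, which is
the same in the three geometries. Both directions follow from one pair of
identities obtained by the product rule.
\end{abstract}

\maketitle

\section{Introduction}

Surfaces of nonzero constant mean curvature (CMC) in $\R^3$ can be described by
harmonic maps. Their Gauss map is harmonic \cite{rv}, and Kenmotsu's formula
\cite{kenmotsu} gives back the surface from it, the harmonic map equation being
the integrability condition of the formula.

A description of this kind also exists in the homogeneous manifolds
$\E^3(\kappa,\tau)$ with $\kappa\leqslant0$ and $(\kappa,\tau)\neq(0,0)$, that
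is, in $\h^2\times\R$, the Heisenberg group $\nil$ and $\psl$. It applies to
nowhere vertical surfaces whose mean curvature has the \emph{critical} value
$c=\sqrt{-\kappa}/2$, and the harmonic maps take values in $\h^2$. It was found
by I.~Fern\'andez and P.~Mira \cite{fmajm} in $\h^2\times\R$ and by B.~Daniel
\cite{daniel} in $\nil$. These three authors then obtained a theorem covering
all cases \cite[Theorem 5.1]{dfm}; we refer throughout to the arXiv version of
their paper.

Their proof writes the Gauss--Weingarten equations in a frame, deduces
equations for an auxiliary map, and converts these into a formula for the
derivative of the Gauss map. Harmonicity comes from differentiating this
formula and cancelling several large rational expressions. The converse rests
on three further computations, two of them described as long, which are left to
the reader.

The purpose of this note is to prove the whole theorem in such a way that:
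\begin{itemize}
\item harmonicity and the representation formula are obtained together, from a
homogeneous linear system of two equations in two unknowns,
\item the converse is read off from the same two equations, with no new
computation,
\item the Levi-Civita connection of the ambient space is never computed.
\end{itemize}

The idea is the following. At each point, the differential of a conformal
immersion is determined by the position and the Gauss map $g$ up to a complex
factor $f$. We keep $f$ as an unknown and introduce two quantities $R$ and $T$.
The equation $R=0$ is the representation formula and, when it holds, $T=0$ is
the harmonic map equation. The symmetry of the second derivatives of the
horizontal coordinate gives one linear relation between $R$ and $T$. The
vertical component of the mean curvature equation gives another. For a nowhere
vertical surface these two relations force $R=T=0$.

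Let us mention two other approaches. The first is H.~Lee's duality \cite{lee},
which turns the surfaces considered here into spacelike CMC surfaces in
Minkowski or anti-de Sitter space. J.~M.~Manzano pointed out that the Gauss
maps correspond under this duality \cite{manzanosurvey}, and recently used it
to give a short proof of harmonicity in $\nil$ \cite[Section 2.3]{manzano}. To
obtain the full theorem in this way one needs the duality, the identification
of the Gauss maps, and the analogous theorems in the two Lorentzian spaces (see
\cite{an,aa}). None of these is used here.

The second approach uses spinors and a Dirac equation in a left-invariant frame
\cite{bt}; for minimal surfaces in $\nil$ it leads to the harmonic Gauss map
\cite{dik}. We share with it the classical parametrization of null vectors by
squares (Lemma \ref{lem:null}). Our other known ingredient is one of the
structure equations of \cite{fmdga}, which we reprove in a few lines (Lemma
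\ref{lem:vertical}). The Gauss map and the theorem itself are those of
\cite{dfm}. Our contribution is Lemma \ref{lem:main} and the way it is used.

Sections \ref{sec:model} and \ref{sec:gauss} fix the model and recall the Gauss
map. Section \ref{sec:prelim} contains the three lemmas, and the theorem is
stated and proved in Section \ref{sec:critical}.

\section{The ambient manifolds} \label{sec:model}

Fix $\kappa\leqslant0$ and $\tau\in\R$, not both zero, and put
$$c=\frac{\sqrt{-\kappa}}2,\qquad \mu=c+i\tau\neq0.$$
On $\M=\{\zeta=x_1+ix_2\in\C;\ c|\zeta|<1\}$ consider
$$\Lambda=\frac1{1-c^2|\zeta|^2},\qquad
\alpha=\tau\Lambda(x_1\rmd x_2-x_2\rmd x_1)
=\frac{i\tau}2\Lambda(\zeta\,\rmd\bar\zeta-\bar\zeta\,\rmd\zeta),$$
so that $\rmd\alpha=2\tau\Lambda^2\,\rmd x_1\wedge\rmd x_2$. The manifold
$\E=\E^3(\kappa,\tau)$ is $\M\times\R$ with the metric
$$\Lambda^2|\rmd\zeta|^2+(\rmd x_3-\alpha)^2.$$
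We orient it by the orthonormal frame
$$V_1=\frac1\Lambda\frac\partial{\partial x_1}
-\tau x_2\frac\partial{\partial x_3},\qquad
V_2=\frac1\Lambda\frac\partial{\partial x_2}
+\tau x_1\frac\partial{\partial x_3},\qquad
V_3=\xi=\frac\partial{\partial x_3}.$$
The metric does not depend on $x_3$, so $\xi$ is a Killing field.

All maps are smooth, $\Sigma$ is a connected Riemann surface, and $z=u+iv$ is a
local conformal parameter. Conjugation is applied before differentiation: for
instance $\bar g_{\bar z}=\overline{g_z}$. For a conformal immersion
$X=(\zeta,x_3):\Sigma\to\E$ with induced metric $\lambda|\rmd z|^2$, the unit
normal $N=N_1V_1+N_2V_2+N_3V_3$ and the mean curvature $H$ are given by
\begin{equation} \label{eq:NH}
X_u\times X_v=\lambda N,\qquad \nabla_{X_{\bar z}}X_z=\frac{\lambda H}2N,
\end{equation}
where $\nabla$ is the Levi-Civita connection of $\E$. We say that $X$ has
\emph{critical mean curvature} if $H\equiv c$, and that it is \emph{nowhere
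vertical with upwards pointing normal} if $N_3>0$ everywhere.

\section{The Gauss map} \label{sec:gauss}

\begin{defn}[\cite{dfm}]
The \emph{Gauss map} of $X$ is the map $g:\Sigma\to\C\cup\{\infty\}$ given by
\begin{equation} \label{eq:gauss}
g=\frac{G+c\zeta}{c\bar\zeta G+1},\qquad\text{where}\quad
G=\frac{N_1+iN_2}{1+N_3}.
\end{equation}
\end{defn}

Since $c|\zeta|<1$, the map $g$ takes values in the unit disk $\D$ exactly when
$N_3>0$.

\begin{rem}
For $\kappa<0$, the Gauss map is introduced in \cite{dfm} by geometric
conditions, which lead to \eqref{eq:gauss} as follows. Identify $\M$ with $\D$
by $w\mapsto cw$. At each point, $N\mapsto g$ is required to be a conformal
diffeomorphism that sends upwards pointing vectors into $\D$, and each
horizontal vector to the endpoint of the geodesic of $\M$ it defines. At the
origin this forces $g=G$. The map is also required to be equivariant under the
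identity component of the isometry group. Now the isometry
$w\mapsto(w+\zeta)/(c^2\bar\zeta w+1)$ of $\M$ preserves $\rmd\alpha$, so it
lifts to an isometry in this component, preserving $\xi$ and taking the origin
to $(\zeta,x_3)$. Its derivative at $0$ is a positive real number, so the lift
matches the frames $(V_1,V_2,V_3)$ at these two points. Equivariance then gives
\eqref{eq:gauss}.
\end{rem}

\section{Preliminary identities} \label{sec:prelim}

\subsection{The vertical component}

For a map $\zeta:\Sigma\to\M$ we denote by
$$J=\Lambda^2(|\zeta_z|^2-|\zeta_{\bar z}|^2)$$
its Jacobian, so that $\zeta^*\rmd\alpha=2\tau J\,\rmd u\wedge\rmd v$. Given a
$(1,0)$-form $A\,\rmd z$, a map $X=(\zeta,x_3)$ satisfies
$\langle X_z,\xi\rangle=A$ if and only if
\begin{equation} \label{eq:height}
\rmd x_3=A\,\rmd z+\bar A\,\rmd\bar z+\zeta^*\alpha.
\end{equation}
The exterior derivative of the right-hand side is
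$(2\tau J-4\im A_{\bar z})\,\rmd u\wedge\rmd v$. Hence the right-hand side is
closed if and only if
\begin{equation} \label{eq:closed}
2\im A_{\bar z}=\tau J.
\end{equation}
The next lemma is equation (C.2) of \cite{fmdga}.

\begin{lemma} \label{lem:vertical}
Let $X:\Sigma\to\E$ be a conformal immersion and $A=\langle X_z,\xi\rangle$.
Then $J=\lambda N_3$ and
$$2A_{\bar z}=(H+i\tau)J.$$
\end{lemma}

\begin{proof}
By \eqref{eq:NH} we have $J=\langle X_u\times X_v,\xi\rangle=\lambda N_3$ and
$$2A_{\bar z}=HJ+2\langle X_z,\nabla_{X_{\bar z}}\xi\rangle.$$
The last term is purely imaginary, because $\xi$ is Killing and so $\nabla\xi$
is skew-symmetric. This gives the real part of the formula. The imaginary part
is \eqref{eq:closed}.
\end{proof}

\subsection{Immersions with a given Gauss map}

To any two maps $\zeta:\Sigma\to\M$ and $g:\Sigma\to\D$ we associate
$$p=1-c\zeta\bar g,\qquad q=g-c\zeta,\qquad \rho=1-|g|^2,\qquad
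S=|p|^2+|q|^2.$$
Expanding the left-hand sides, one finds
\begin{equation} \label{eq:algebra}
p-\bar gq=\rho,\qquad gp-q=c\zeta\rho,\qquad |p|^2-|q|^2=\frac\rho\Lambda.
\end{equation}
In particular $|p|>|q|$.

\begin{lemma} \label{lem:null}
A map $X=(\zeta,x_3):\Sigma\to\E$ is a conformal immersion with Gauss map
$g:\Sigma\to\D$ if and only if there is a nowhere vanishing $(1,0)$-form
$f\,\rmd z$ such that
\begin{gather}
\zeta_z=fp^2,\qquad \zeta_{\bar z}=-\bar fq^2, \label{eq:hor}\\
\langle X_z,\xi\rangle=-\Lambda fp\bar q. \label{eq:ver}
\end{gather}
\end{lemma}

\begin{proof}
Write a complex vector $Y=\sum Y_jV_j$ as $[Y_+,Y_-,Y_3]$, where
$Y_\pm=Y_1\pm iY_2$. The complex bilinear extension of the metric is then
$\frac12(Y_+Y'_-+Y_-Y'_+)+Y_3Y'_3$, and
$X_z=[\Lambda\zeta_z,\Lambda\bar\zeta_z,\langle X_z,\xi\rangle]$. Set
$$n=\frac1S\,[\,2pq,\ 2\bar p\bar q,\ |p|^2-|q|^2\,],\qquad
W=[\,p^2,\ -\bar q^2,\ -p\bar q\,].$$
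Formula \eqref{eq:gauss} is equivalent to $G=q/\bar p$, that is, to $N=n$.

Since $\langle W,W\rangle=\langle W,n\rangle=0$, the two null lines orthogonal
to the real unit vector $n$ are spanned by $W$ and by
$\overline W=[-q^2,\bar p^2,-\bar pq]$. So $X$ is a conformal immersion with
$N=\pm n$ if and only if $X_z$ is a nonzero multiple of $W$ or of
$\overline W$. We have $J>0$ in the first case and $J<0$ in the second. As
$J=\lambda N_3$ and $n_3>0$, the case $N=n$ is the first one. Writing
$X_z=\Lambda fW$ gives \eqref{eq:hor} and \eqref{eq:ver}.
\end{proof}

\subsection{The two main identities}

Given $g:\Sigma\to\D$ and a nowhere vanishing $(1,0)$-form $f\,\rmd z$, we set
$$k=\frac{\bar g_{\bar z}}\rho,\qquad
R=fk-\frac{\bar\mu}2\rho|f|^2,\qquad T=f_{\bar z}-2gkf.$$
These quantities do not involve $\zeta$. Dividing $R$ by $f$ and conjugating,
we see that
\begin{equation} \label{eq:R}
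R=0\quad\Longleftrightarrow\quad f=\frac{2g_z}{\mu\rho^2}.
\end{equation}
Since $\rho_{\bar z}=-\bar gg_{\bar z}-\rho gk$, it follows that
\begin{equation} \label{eq:T}
R\equiv0\quad\Longrightarrow\quad
T=\frac2{\mu\rho^3}\left(\rho g_{z\bar z}+2\bar gg_zg_{\bar z}\right).
\end{equation}

\begin{lemma} \label{lem:main}
If $\zeta:\Sigma\to\M$ satisfies \eqref{eq:hor}, then
\begin{align}
(fp^2)_{\bar z}+(\bar fq^2)_z&=p^2T+q^2\bar T+2pq(R+\bar R), \label{eq:I}\\
(\Lambda fp\bar q)_{\bar z}+\frac\mu2J&=\Lambda\,(p\bar q\,T+SR). \label{eq:II}
\end{align}
\end{lemma}

\begin{proof}
We have $f_{\bar z}=2gkf+T$ and, by \eqref{eq:hor} and \eqref{eq:algebra},
\begin{alignat*}{2}
p_{\bar z}&=-c\zeta\rho k+c\bar f\bar gq^2
&&=-gkp+q(k+c\bar f\bar gq),\\
\bar q_{\bar z}&=\rho k-c\bar f\bar p^2
&&=-gk\bar q+\bar p(k-c\bar f\bar p).
\end{alignat*}
When we differentiate $fp^2$, $f\bar q^2$ or $fp\bar q$, the terms in $gk$
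therefore cancel:
\begin{align*}
(fp^2)_{\bar z}&=p^2T+2pq\,(fk+c|f|^2\bar gq),\\
(f\bar q^2)_{\bar z}&=\bar q^2T+2\bar p\bar q\,(fk-c|f|^2\bar p),\\
(fp\bar q)_{\bar z}&=p\bar q\,T+|q|^2(fk+c|f|^2\bar gq)
+|p|^2(fk-c|f|^2\bar p).
\end{align*}
Add the first line to the conjugate of the second. Since $p-\bar gq=\rho$ and
$fk+\bar f\bar k-c\rho|f|^2=R+\bar R$, we get \eqref{eq:I}.

Next, again by \eqref{eq:hor},
\begin{equation} \label{eq:Lambda}
(\log\Lambda)_{\bar z}=c^2\Lambda\bar f(\zeta\bar p^2-\bar\zeta q^2)
=c^2\bar f(\zeta-\bar\zeta g^2)=c\bar f(g\bar p-q).
\end{equation}
Add $fp\bar q(\log\Lambda)_{\bar z}=c|f|^2(|p|^2g\bar q-|q|^2p)$ to the third
line. Since $p-\bar gq=\bar p-g\bar q=\rho$, we get
$$\frac1\Lambda(\Lambda fp\bar q)_{\bar z}=p\bar q\,T+S(fk-c\rho|f|^2)
=p\bar q\,T+SR-\frac\mu2S\rho|f|^2.$$
This is \eqref{eq:II}, because
$J=\Lambda^2|f|^2(|p|^4-|q|^4)=\Lambda S\rho|f|^2$.
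\end{proof}

\section{Surfaces of critical mean curvature} \label{sec:critical}

\begin{thm}[Daniel, Fern\'andez and Mira \cite{dfm}] \label{thm:main}
Let $X=(\zeta,x_3):\Sigma\to\E$ be a conformal immersion with critical mean
curvature, nowhere vertical with upwards pointing normal. Then its Gauss map
$g:\Sigma\to\D$ is nowhere antiholomorphic, that is, $g_z$ has no zeros. It is
harmonic for the hyperbolic metric of $\D$, that is,
\begin{equation} \label{eq:harmonic}
(1-|g|^2)g_{z\bar z}+2\bar gg_zg_{\bar z}=0,
\end{equation}
and $X$ satisfies
\begin{equation} \label{eq:rep}
\left\{\begin{aligned}
\zeta_z&=\frac2{c+i\tau}\frac{(1-c\zeta\bar g)^2}{(1-|g|^2)^2}\,g_z,\\
\zeta_{\bar z}&=-\frac2{c-i\tau}\frac{(g-c\zeta)^2}{(1-|g|^2)^2}\,
\bar g_{\bar z},\\
(x_3)_z&=-\frac2{c+i\tau}
\frac{(\bar g-c\bar\zeta)(1-c\zeta\bar g)}{(1-c^2|\zeta|^2)(1-|g|^2)^2}\,g_z
+\frac{i\tau}2\frac{\zeta\bar\zeta_z-\bar\zeta\zeta_z}{1-c^2|\zeta|^2}.
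\end{aligned}\right.
\end{equation}

Conversely, let $\Sigma$ be simply connected and let $g:\Sigma\to\D$ be a
nowhere antiholomorphic solution of \eqref{eq:harmonic}. For any $z_0\in\Sigma$
and $X_0\in\E$, the system \eqref{eq:rep} has a unique solution
$X:\Sigma\to\E$ with $X(z_0)=X_0$. This solution is a conformal immersion with
critical mean curvature and Gauss map $g$.
\end{thm}

\begin{proof}
Note first that, in view of \eqref{eq:height}, the system \eqref{eq:rep} is
exactly \eqref{eq:hor}--\eqref{eq:ver} with $f=2g_z/(\mu\rho^2)$.

Let $X$ be as in the first part, and let $f$ be given by Lemma \ref{lem:null}.
The left-hand side of \eqref{eq:I} is $\zeta_{z\bar z}-\zeta_{\bar zz}=0$. The
left-hand side of \eqref{eq:II} vanishes by Lemma \ref{lem:vertical}, since
$H+i\tau=\mu$. Thus
\begin{equation} \label{eq:linear}
p^2T+q^2\bar T+2pq(R+\bar R)=0,\qquad p\bar q\,T+SR=0.
\end{equation}
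Multiplying the first equation by $S$ and substituting the second, we obtain
$$0=(S-2|q|^2)\,p^2T+(S-2|p|^2)\,q^2\bar T=(|p|^2-|q|^2)(p^2T-q^2\bar T).$$
As $|p|>|q|$, this gives $T=0$, and then $R=0$. By \eqref{eq:R} we have
$f=2g_z/(\mu\rho^2)$, so $g_z$ has no zeros and \eqref{eq:rep} holds. By
\eqref{eq:T}, $g$ satisfies \eqref{eq:harmonic}.

Conversely, let $g$ be as in the second part and set $f=2g_z/(\mu\rho^2)$. Then
$f\,\rmd z$ is a nowhere vanishing form on $\Sigma$, and $R=T=0$ by
\eqref{eq:R} and \eqref{eq:T}. The Frobenius condition for the system
\eqref{eq:hor} is that $(fp^2)_{\bar z}+(\bar fq^2)_z$ vanish identically in
$(z,\zeta)$ once the derivatives of $\zeta$ and $\bar\zeta$ are replaced by
their values from \eqref{eq:hor}. The proof of \eqref{eq:I} consists precisely
of this substitution, so the condition holds. Hence \eqref{eq:hor} has a unique
local solution through each point of $\Sigma\times\M$.

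Along a smooth path $[0,1]\to\Sigma$ the system is an ordinary differential
equation, and a local solution can be continued to the end of the path provided
$\zeta$ stays in a compact subset of $\M$. If $c=0$, this holds because $\M=\C$
and the right-hand sides of \eqref{eq:hor} do not depend on $\zeta$. If $c>0$,
then \eqref{eq:Lambda} and $|p|,|q|\leqslant2$ give
$|(\log\Lambda)_{\bar z}|\leqslant4c|f|$. So the real function $\log\Lambda$ is
bounded along the path, and $\zeta$ again stays in a compact set. Since
$\Sigma$ is simply connected, there is a unique solution $\zeta:\Sigma\to\M$
with the prescribed value at $z_0$.

Now put $A=-\Lambda fp\bar q$. Identity \eqref{eq:II} reads
\begin{equation} \label{eq:last}
2A_{\bar z}=(c+i\tau)J.
\end{equation}
Its imaginary part is \eqref{eq:closed}, so \eqref{eq:height} has a unique
solution $x_3:\Sigma\to\R$ with the prescribed value at $z_0$. Thus
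$X=(\zeta,x_3)$ is the unique solution of \eqref{eq:rep} with $X(z_0)=X_0$. By
Lemma \ref{lem:null} it is a conformal immersion with Gauss map $g$, and $J>0$.
Comparing \eqref{eq:last} with Lemma \ref{lem:vertical} gives $H=c$.
\end{proof}

\begin{rem}
In equation (5.1) of \cite{dfm} the last factor is printed as
$\bar g_{\bar z}$. This is a misprint: the equation proved there is the
harmonic map equation \eqref{eq:harmonic}.
\end{rem}

\begin{rem}
For an arbitrary mean curvature $H$, the left-hand side of \eqref{eq:II} equals
$(c-H)J/2$. So the critical value is the only one for which the linear system
satisfied by $(R,T)$ is homogeneous. The derivation and the solution of
\eqref{eq:linear} remain valid in $\R^3$, where $\mu=0$. There $R=T=0$ says
that $\bar g$ and $f$ are holomorphic, and \eqref{eq:hor}--\eqref{eq:ver} is
the Enneper--Weierstrass formula.
\end{rem}

\begin{rem}
For $c>0$ the first two equations of \eqref{eq:rep} form a Riccati system. Its
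integrability for harmonic $g$ is an instance of the zero curvature formulation
of the harmonic map equation, which goes back to Pohlmeyer \cite{pohlmeyer}.
\end{rem}

\end{document}
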